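\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\I}{\openone}
\newcommand{\Herm}{\mathrm{H}_d}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\kb}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Barycentric decomposition of quantum measurements
from two independent samples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give an elementary proof of the theorem of Chiribella, D'Ariano,
  and Schlingemann that a positive operator valued measure (POVM) in
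  dimension $d<\infty$ is a barycenter of extreme POVMs, each
  concentrated on at most $d^2$ outcomes. Two finite samples of
  outcomes are drawn independently, and each is reweighted to cancel
  the normalization error of the other. The result is a finitely
  supported POVM whose average is exactly the given one, and finitely
  many splittings reduce it to extreme points. The proof uses no
  Choquet theory, no Banach-Alaoglu theorem, and no sequence of
  approximations. It gives a representation by extreme points for
  every locally compact Hausdorff outcome space, second countable or
  not.
\end{abstract}

\maketitle

\section{Introduction}

The statistics of a quantum measurement with outcomes in a space $Y$
is encoded in a \emph{positive operator valued measure (POVM)}
\cite{DaviesLewis,HolevoBook}. Even for a system of finite dimension
$d$ the outcomes can fill a continuum, as they do when one estimates a
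phase or the direction of a spin. One way to produce such a continuum
is to choose at random among apparatuses that have finitely many
outcomes each, for instance by orienting a Stern-Gerlach magnet at
random. Does every measurement on a finite dimensional system arise in
this way?

Chiribella, D'Ariano, and Schlingemann showed that it does
\cite{CDS07,CDS}. For locally compact Hausdorff $Y$ they proved that
the extreme regular POVMs are exactly those of the form
\begin{equation}
  M=\sum_{i=1}^n P_i\,\delta_{x_i}~,\qquad n\le d^2~,
\end{equation}
where the $\delta_{x_i}$ are Dirac measures at distinct points and
$(P_1,\dots,P_n)$ is an extreme POVM with $n$ outcomes. Their main
theorem states that, for second countable $Y$, every POVM is the
barycenter of a probability measure on these extreme points. For
general $Y$ they obtained a measure on the closure of the set of
extreme points, and left undecided whether the closure can be avoided.

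The proof in Ref.~\cite{CDS} is functional analytic. POVMs are
embedded in the dual of a Banach space, where a larger convex set is
shown to be compact, by the Banach-Alaoglu theorem, and metrizable.
Choquet's theorem then supplies the measure, and a further argument
shows that no weight is lost at infinity. The extension to instruments
by Pellonp\"a\"a, Haapasalo, and Uola \cite{PHU} follows the same
route, and the related representation theorem for measures with
prescribed moments \cite{WW,Winkler} also belongs to Choquet theory.
The extreme points have been revisited several times
\cite{HHP,Chiribella}, but the constructive decompositions of general
POVMs known to us start from finitely many outcomes
\cite{DLP,HHP,Sentis}.

This paper constructs the measure directly, by \emph{i)} writing any
POVM as an average of finitely supported POVMs given by a closed
formula, and \emph{ii)} splitting these into extreme points. The
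difficulty lies in the first step. Sampling finitely many outcomes
reproduces a POVM on average, but the operators of a sample $y$ add up
to a matrix $S_y$ that is only close to the identity, and normalizing
the sample would in general change the average. We therefore draw two
independent samples $y$ and $z$, and adjust the weights of $y$ so as
to add the deficit $\I-S_z$ of the \emph{other} sample, and vice
versa. The two totals become
\begin{equation}
  \I+S_y-S_z \qquad\text{and}\qquad \I+S_z-S_y~,
\end{equation}
whose mean is exactly $\I$. By independence, the adjustments vanish on
average. This argument, Lemma~\ref{lem:sample} below, takes the place
of all the functional analysis listed above. It needs only the scalar
Radon-Nikodym theorem, Fubini's theorem, and the inverse of a matrix
of size at most $d^2$. Since it makes no use of the topology of $Y$,
the hypothesis of second countability disappears as well.

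The ingredients have a history. Letting parts of a sample correct one
another is the splitting scheme for control variates of Avramidis and
Wilson \cite{AW}, known in statistics as cross-fitting \cite{DML}; our
formula is a cross-fitted regression estimator on a stratified sample.
Least squares weights are also a standard source of exact cubature
rules with positive weights \cite{MN,Glaubitz,BNT} (see
Ref.~\cite{NSU} for recent results and further references). The
closest work is that of Migliorati and Nobile \cite{MN}, who give a
rule that is positive with high probability, though biased in general,
and a second rule with a Monte Carlo correction from additional
points. A barycentric decomposition requires positivity and exact
normalization for \emph{every} sample, together with zero bias. Our
contribution is to observe that stratification and cross-fitting
provide all three at once, and that this proves the theorem. Step
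\emph{ii)} is the recursive splitting of D'Ariano, Lo Presti, and
Perinotti \cite{DLP}, and the bound $d^2$ comes from the perturbation
argument of Ref.~\cite{CDS07}, in the form familiar from moment
problems \cite{Winkler,Pinelis}. Both are proved here in full.

The construction is specific to finite dimensions. For infinite
dimensional systems extreme POVMs need not be discrete, and we offer
no substitute for the use of Choquet's theorem in Ref.~\cite{PHU}.

Section~\ref{sec:def} fixes the notation. Section~\ref{sec:ext} treats
the extreme points and the splitting of finite-outcome POVMs, and
Section~\ref{sec:top} checks that the extreme points form a Borel set.
The sampling formula and the barycentric decomposition are in
Section~\ref{sec:bary}.

\section{Positive operator valued measures and barycenters}
\label{sec:def}

\subsection{POVMs and their densities}

We write $\Herm$ for the real vector space of Hermitian $d\times d$
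matrices, with scalar product $\langle A,B\rangle=\tr[AB]$ and norm
$\|A\|=\langle A,A\rangle^{1/2}$. Its dimension is $d^2$. A
\emph{density matrix} is a positive matrix of unit trace, and has norm
at most one. The outcome space $Y$ is locally compact and Hausdorff,
with Borel $\sigma$-algebra $\sigma(Y)$.

\begin{defi}
  A \emph{POVM} is a $\sigma$-additive map $M:\sigma(Y)\to\Herm$ with
  $M(\Delta)\ge0$ for all $\Delta$ and $M(Y)=\I$. It is
  \emph{regular} if the finite measure $\mu(\Delta)=\tr[M(\Delta)]$
  satisfies
  $\mu(\Delta)=\sup\{\mu(K)~|~K\subseteq\Delta,~K\text{ compact}\}$
  for all $\Delta\in\sigma(Y)$.
\end{defi}

By positivity, this is the same as the condition
$M(\Delta)=\sup_K M(K)$ of Ref.~\cite{CDS}. As in that paper, POVMs
are understood to be regular, and their convex set is denoted by
$\cM(Y,d)$. Regularity passes to any measure dominated by a multiple
of $\mu$. It also implies that $M$ is concentrated on its
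\emph{support}, the set of points with no $\mu$-null open
neighborhood, because a compact set outside the support is covered by
finitely many null sets.

The matrix entries of $M(\Delta)$ are bounded in modulus by
$\mu(\Delta)$. The Radon-Nikodym theorem, applied to each entry, thus
gives a Borel function $D:Y\to\Herm$ with
\begin{equation}\label{density}
  M(\Delta)=\int_\Delta\mu(\dd u)\,D(u)~.
\end{equation}
Taking the trace, and testing positivity on a countable dense set of
vectors, one sees that $D(u)$ is a density matrix for $\mu$-almost
every $u$.

The POVMs with outcomes $1,\dots,n$ form the compact convex set
$\cP_n=\{P\in\Herm^n~|~P_i\ge0,~\sum_iP_i=\I\}$. Given $P\in\cP_n$ and
a list of points $x=(x_1,\dots,x_n)$, we put
\begin{equation}
  \Phi(x,P)=\sum_{i=1}^nP_i\,\delta_{x_i}~.
\end{equation}
Operationally, one measures $P$ and reports $x_i$ upon obtaining $i$.

\subsection{Extreme points and barycenters}

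A point of a convex set $C$ is \emph{extreme} if it is not the
midpoint of two distinct points of $C$, and $\partial C$ is the set of
such points.

To state the theorem in its original setting, let
$\bar Y=Y\cup\{\infty\}$ be the one-point compactification, and regard
$\cM(Y,d)$ as the set of $N\in\cM(\bar Y,d)$ with $N(\{\infty\})=0$.
The \emph{weak*-topology} on $\cM(\bar Y,d)$ is generated by the maps
$N\mapsto\int N(\dd u)f(u)$, with $f$ continuous on $\bar Y$. It
clearly makes $\Phi$ continuous on $\bar Y^n\times\cP_n$. It is
Hausdorff, and the evaluations $N\mapsto N(\Delta)$ are Borel
functions (see the Appendix).

\begin{defi}
  Let $p$ be a Borel probability measure on $\cM(\bar Y,d)$, and $\cU$
  a Borel set with $p(\cU)=1$. A POVM $M\in\cM(Y,d)$ is the
  \emph{barycenter} of $\cU$ with respect to $p$ if
  \begin{equation}\label{bary}
    M(\Delta)=\int_{\cU}p(\dd N)\,N(\Delta)
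    \qquad\forall\Delta\in\sigma(Y)~.
  \end{equation}
\end{defi}

By uniform approximation, Eq.~(\ref{bary}) extends from indicator
functions to integrals of all bounded Borel functions. It therefore
includes the formulation by operator valued expectations used in
Ref.~\cite{CDS}.

\section{Extreme POVMs}
\label{sec:ext}

\subsection{Finite outcome spaces}

For $P\in\cP_n$ consider the space of perturbations \cite{DLP}
\begin{equation}
  L(P)=\Big\{H\in\Herm^n~\Big|~\sum_iH_i=0,~
  \ran H_i\subseteq\ran P_i~~\forall i\Big\}~.
\end{equation}
One has $P\pm tH\in\cP_n$ for some $t>0$ if and only if $H\in L(P)$.
Indeed, the condition is sufficient because $P_i$ is positive definite
on its range, and necessary because $0\le P_i+tH_i\le2P_i$ forces
$H_i$ to vanish on $\ker P_i$. Hence $P$ is extreme if and only if
$L(P)=\{0\}$. In particular, inserting or deleting zero entries does
not affect extremality.

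\begin{lem}\label{lem:split}
  For each $n$ there are finitely many Borel maps $t_s:\cP_n\to(0,1]$
  and $Q_s:\cP_n\to\partial\cP_n$ such that
  \begin{equation}
    P=\sum_s t_s(P)\,Q_s(P)~,\qquad \sum_st_s(P)=1
    \qquad\forall P\in\cP_n~.
  \end{equation}
\end{lem}

\begin{proof}
  If $P$ is not extreme, take a nonzero $H\in L(P)$. The set of $t$
  with $P+tH\in\cP_n$ is a compact interval $[-a,b]$ with $a,b>0$, and
  \begin{equation}\label{chord}
    P=\frac b{a+b}\,(P-aH)+\frac a{a+b}\,(P+bH)~.
  \end{equation}
  Either endpoint $Q$ satisfies $\ran Q_i\subseteq\ran P_i$ for all
  $i$. One of these inclusions is strict, since otherwise $H\in L(Q)$
  and the interval would extend further. Thus
  $\sum_i\rank Q_i<\sum_i\rank P_i\le nd$. If $P$ is extreme, use
  Eq.~(\ref{chord}) with $H=0$ and $a=b=1$. After $nd$ rounds of
  splitting, all terms are extreme.

  Each step can be made Borel. The space $L(P)$ is defined by the
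  linear equations $\sum_iH_i=0$ and $H_i=\Pi_iH_i$, where the range
  projection $\Pi_i=\lim_kP_i^{1/k}$ is Borel in $P$. Gaussian
  elimination with a fixed pivoting rule finds a nonzero solution $H$,
  or finds that there is none, by arithmetic operations and zero tests
  on the coefficients. So $H$ is Borel in $P$. For $H\ne0$ and $t>0$,
  the inequality $b\ge t$ means $P+tH\in\cP_n$. So $b$ is Borel, and
  likewise $a$.
\end{proof}

\subsection{Locally compact outcome spaces}

\begin{thm}[Characterization of extreme POVMs]\label{thm:ext}
  If $x_1,\dots,x_n\in Y$ are distinct, then $\Phi(x,P)$ is extreme in
  $\cM(Y,d)$ if and only if $P\in\partial\cP_n$. Every extreme point
  of $\cM(Y,d)$ has this form, with $n\le d^2$ and all $P_i\neq0$.
\end{thm}

\begin{proof}
  The map $P\mapsto\Phi(x,P)$ is an affine bijection from $\cP_n$ onto
  the POVMs concentrated on $\{x_1,\dots,x_n\}$. If one of these is
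  the midpoint of two POVMs, then by positivity both are concentrated
  on the same set. This proves the first statement.

  For the second, it suffices to show that a POVM $M$ whose support
  contains $d^2+1$ points is not extreme. Choose disjoint open
  neighborhoods $U_i$ of these points. The matrices $M(U_i)\in\Herm$
  are nonzero and linearly dependent, so $\sum_ic_iM(U_i)=0$ for real
  numbers with $\max_i|c_i|=1$. Then
  \begin{equation}
    M_\pm(\Delta)=M(\Delta)\pm\sum_ic_i\,M(\Delta\cap U_i)
  \end{equation}
  satisfy $0\le M_\pm\le2M$ and $M_\pm(Y)=\I$. They are POVMs with
  midpoint $M$, and they differ on any $U_i$ with $c_i\ne0$.
\end{proof}

Padding $P$ with zeros up to $n=\min\{d^2,|Y|\}$ gives the
formulation of Ref.~\cite[Theorem~2]{CDS}.

\section{A topological property of $\partial\cM(Y,d)$}
\label{sec:top}

The next lemma serves only to make $\partial\cM(Y,d)$ a legitimate
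domain of integration in Eq.~(\ref{bary}).

\begin{lem}\label{lem:borel}
  The set $\partial\cM(Y,d)$ is a Borel subset of $\cM(\bar Y,d)$.
\end{lem}

\begin{proof}
  In the compact space $K_n=\bar Y^n\times\cP_n$, let $B_n$ be the set
  of pairs $(x,P)$ such that some $x_i=\infty$, or two of the $x_i$
  coincide, or some $P_i=0$, or $P$ is not extreme. The first three
  conditions are closed. The non-extreme $P$ form the union over $k$
  of the compact sets of midpoints of pairs in $\cP_n$ at distance at
  least $1/k$. Hence $\Phi(K_n)$ is compact and $\Phi(B_n)$ is a
  countable union of compact sets. A POVM whose support has exactly
  $n$ points determines $(x,P)\in K_n$ up to a permutation, so
  $\Phi(K_n\setminus B_n)=\Phi(K_n)\setminus\Phi(B_n)$ is Borel. By
  Theorem~\ref{thm:ext}, $\partial\cM(Y,d)$ is the union of these sets
  over $n\le d^2$.
\end{proof}

\section{Barycentric decomposition}
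\label{sec:bary}

\subsection{Decomposition into finitely supported POVMs}

Fix $M\in\cM(Y,d)$, with $\mu$ and $D$ as in Eq.~(\ref{density}).
Given disjoint Borel sets $Y_1,\dots,Y_m$ with $\mu_j=\mu(Y_j)>0$, a
\emph{sample} is a point $y$ of $\Omega=Y_1\times\dots\times Y_m$,
drawn according to the product $\nu$ of the probability measures
$\mu|_{Y_j}/\mu_j$.

\begin{lem}\label{lem:sample}
  There exist such sets $Y_1,\dots,Y_m$, and product-measurable
  weights $w_j:\Omega\times\Omega\to[0,2]$, for which
  \begin{equation}\label{Myz}
    M_{y,z}=\frac12\sum_{j=1}^m\mu_j\Big[w_j(y,z)\,D(y_j)\,\delta_{y_j}
    +w_j(z,y)\,D(z_j)\,\delta_{z_j}\Big]
  \end{equation}
  is a POVM for all $y,z\in\Omega$, and
  \begin{equation}\label{average}
    M(\Delta)=\iint\nu(\dd y)\,\nu(\dd z)\,M_{y,z}(\Delta)
    \qquad\forall\Delta\in\sigma(Y)~.
  \end{equation}
\end{lem}

\begin{proof}
  Write $\kb A$ for the operator $B\mapsto\langle A,B\rangle A$ on
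  $\Herm$. Let $V$ be the range, and $\lambda$ the smallest nonzero
  eigenvalue, of the positive operator
  \begin{equation}
    G=\int_Y\mu(\dd u)\,\kb{D(u)}~.
  \end{equation}
  Each $A$ in a basis of $\ker G$ has
  $\int\mu(\dd u)\langle D(u),A\rangle^2=0$. After discarding a null
  set, every $D(u)$ is therefore a density matrix in $V$. In
  particular, $\I=\int\mu(\dd u)D(u)\in V$.

  Cut the set of density matrices into finitely many Borel pieces of
  diameter at most $\lambda/(3d)$, and let $Y_1,\dots,Y_m$ be those of
  their preimages under $D$ that have positive measure. For
  $y\in\Omega$ form the Riemann sums
  \begin{equation}
    S_y=\sum_j\mu_j\,D(y_j)~,\qquad G_y=\sum_j\mu_j\,\kb{D(y_j)}~.
  \end{equation}
  We have $\sum_j\mu_j=d$, and
  $\|\,\kb A-\kb B\,\|_{\rm op}\le2\|A-B\|$ for density matrices
  $A,B$. Hence, for every $y$,
  \begin{equation}
    \|\I-S_y\|\le\lambda/3~,\qquad \|G-G_y\|_{\rm op}\le2\lambda/3~.
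  \end{equation}
  As an operator on $V$, $G_y$ is thus invertible, with
  $\|G_y^{-1}\|_{\rm op}\le3/\lambda$. It follows that the weights
  \begin{equation}\label{weights}
    w_j(y,z)=1+\big\langle D(y_j),\,G_y^{-1}(\I-S_z)\big\rangle
  \end{equation}
  lie in $[0,2]$, so $M_{y,z}$ is positive. They are measurable, being
  continuous functions of the matrices $D(y_i)$ and $D(z_i)$.

  By the definition of $G_y$,
  \begin{equation}
    \sum_j\mu_j\,w_j(y,z)\,D(y_j)=S_y+G_yG_y^{-1}(\I-S_z)=\I+S_y-S_z~.
  \end{equation}
  Adding the same identity with $y$ and $z$ exchanged gives
  $M_{y,z}(Y)=\I$.

  Finally, $\int\nu(\dd z)S_z=\I$, and so $\int\nu(\dd z)\,w_j(y,z)=1$
  for every $y$. Integrating first over $z$, we find
  \begin{equation}
    \iint\nu(\dd y)\,\nu(\dd z)\,\mu_j\,w_j(y,z)\,D(y_j)\,
    \delta_{y_j}(\Delta)
    =\int_{\Delta\cap Y_j}\mu(\dd u)\,D(u)=M(\Delta\cap Y_j)~.
  \end{equation}
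  The same holds with $y$ and $z$ exchanged, and summing over $j$
  proves Eq.~(\ref{average}).
\end{proof}

\subsection{Decomposition into extreme POVMs}

It remains to apply Lemma~\ref{lem:split} to each $M_{y,z}$. Put
$n=2m$, and let $\pi$ be a Borel probability measure on $Y^n$ that
extends $\nu\times\nu$. For second countable $Y$ this is just
$\nu\times\nu$. For general $Y$ we use the Radon product
\cite[Sec.~7.4]{Folland}: a finite product of regular Borel
probability measures on locally compact Hausdorff spaces extends from
the product $\sigma$-algebra to all Borel sets of the product space.

\begin{thm}[Barycentric representation of POVMs]\label{thm:main}
  Let $Y$ be any locally compact Hausdorff space. Every
  $M\in\cM(Y,d)$ is the barycenter of $\partial\cM(Y,d)$ with respect
  to a Borel probability measure $p$.
\end{thm}

\begin{proof}
  For $x=(y,z)\in\Omega\times\Omega$ write $M_{y,z}=\Phi(x,P(x))$,
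  reading $P(x)\in\cP_n$ from Eq.~(\ref{Myz}) with one convention: if
  $y_j=z_j$, the first of the two positions receives the sum of the
  two coefficients, and the second receives zero. The map
  $x\mapsto P(x)$ is Borel. Since the $Y_j$ are disjoint, the points
  with nonzero coefficients are distinct.

  With the maps of Lemma~\ref{lem:split}, set
  \begin{equation}
    q_s(x)=t_s(P(x))~,\qquad E_s(x)=\Phi\big(x,Q_s(P(x))\big)~.
  \end{equation}
  Since $t_s>0$, the entries of $Q_s(P(x))$ vanish wherever those of
  $P(x)$ do. Deleting these entries and applying
  Theorem~\ref{thm:ext}, we see that $E_s(x)$ is extreme.
  Equation~(\ref{average}) becomes
  \begin{equation}\label{final}
    M(\Delta)=\sum_s\int_{\Omega\times\Omega}\pi(\dd x)\,q_s(x)\,
    E_s(x)(\Delta)~.
  \end{equation}
  The maps $E_s$ are Borel, because $\Phi$ is continuous and, $\cP_n$
  being second countable, every open subset of $Y^n\times\cP_n$ is a
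  countable union of open rectangles. Thus
  \begin{equation}
    p(\cU)=\sum_s\int_{E_s^{-1}(\cU)}\pi(\dd x)\,q_s(x)
  \end{equation}
  is a Borel probability measure. It gives measure one to
  $\partial\cM(Y,d)$, which is Borel by Lemma~\ref{lem:borel}, and
  Eq.~(\ref{final}) is Eq.~(\ref{bary}).
\end{proof}

For second countable $Y$ this is Theorem~4 of Ref.~\cite{CDS}. The
representation given there for general $Y$ \cite[Theorem~5]{CDS}
follows by enlarging the domain of integration:

\begin{cor}
  Every $M\in\cM(Y,d)$ is a barycenter of the set
  $\cF(Y,d)=\overline{\partial\cM(\bar Y,d)}\cap\cM(Y,d)$, and every
  element of this set is concentrated on at most $d^2$ points of $Y$.
\end{cor}

\begin{proof}
  The set $\cF(Y,d)$ is Borel because $N\mapsto N(\{\infty\})$ is.
  Theorem~\ref{thm:ext}, applied to $Y$ and to $\bar Y$, gives
  $\partial\cM(Y,d)\subseteq\partial\cM(\bar Y,d)\subseteq
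  \Phi(K_{d^2})$, and the last set is compact. Hence
  $\partial\cM(Y,d)\subseteq\cF(Y,d)\subseteq\Phi(K_{d^2})$, and
  Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rem}
  Equation~(\ref{final}) is a prescription for performing the
  measurement $M$. One draws two points from each cell $Y_j$, computes
  the weights (\ref{weights}), and tosses at most $2md$ biased coins
  to choose among the endpoints in Eq.~(\ref{chord}). All of this is
  classical and independent of the state of the system. One then
  performs the resulting extreme measurement, which has at most $d^2$
  outcomes, and reports the sampled point attached to the outcome
  obtained.
\end{rem}

\appendix*
\section{Measurability of the evaluation maps}

We recall why the weak*-topology has the two standard properties
quoted in Section~\ref{sec:def}.

\begin{lem}
  The space $\cM(\bar Y,d)$ is Hausdorff, and $N\mapsto N(\Delta)$ is
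  a Borel function for every $\Delta\in\sigma(\bar Y)$.
\end{lem}

\begin{proof}
  For an open set $U$, with indicator function $\chi_U$, and a density
  matrix $\rho$, regularity and Urysohn's lemma give
  \begin{equation}
    \tr[\rho N(U)]=\sup\Big\{\int\tr[\rho N(\dd u)]\,f(u)~\Big|~
    f\text{ continuous},~0\le f\le\chi_U\Big\}~.
  \end{equation}
  The right-hand side is lower semicontinuous in $N$. So $N(U)$ is
  Borel in $N$, and is determined by the integrals of continuous
  functions. Both conclusions pass from open sets to Borel sets by
  Dynkin's $\pi$-$\lambda$ theorem.
\end{proof}

\end{document}
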